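# A greedy proof of Ghosal's bound for the extensible no-three-in-line problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosal proved by a random construction that some set $S\subset\mathbb Z^2$ with no three collinear points satisfies $|S\cap[n]^2|=\Omega(n/\sqrt{\log n})$. We give a deterministic proof that takes less than a page. The set is built greedily, and the bound follows by counting the rejected points.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Logarithms are natural, and $\|\cdot\|$ is the maximum norm.

A subset of $[n]^2$ with no three collinear points has at most $2n$ points, and $(3/2-o(1))n$ points can be achieved [6]. A recent computer-assisted argument of Prellberg [9] raises the constant to $1.505$. These constructions depend on $n$. Erde [1, §5] asked how dense a single infinite set $S\subset\mathbb N^2$ with no three collinear points can be, and conjectured that $\liminf |S\cap[n]^2|/n=0$ always holds.

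Nagy, Nagy and Woodroofe [8] constructed such a set with $|S\cap[n]^2|=\Omega(n/\log^{1+\varepsilon}n)$ for any fixed $\varepsilon>0$. Ghosal [3, Theorem 1.1] improved this to $\Omega(n/\sqrt{\log n})$, which to my knowledge is the best known lower bound. In the other direction, Gábriel, Jánosik, Melján and Nádor [2] showed that $\liminf|S\cap[n]^2|/(2n)<0.897$.

The only earlier proof of Ghosal's theorem that I know is the original one, whose method is also used in [4]. It samples points with probabilities depending on their dyadic scale, and estimates both the mean and the variance of the number of collinear triples. It then applies Chebyshev's inequality, takes a union bound over all scales, and deletes a point from each triple.

**What is new.** We give a direct counting proof of Ghosal's theorem in the following form.

**Theorem 1.** *The set $S\subset\mathbb N^2$ defined in Section 2 has no three collinear points, and*
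$$|S\cap[n]^2|\ \ge\ \Big(\frac14-o(1)\Big)\frac{n}{\sqrt{\log n}}\qquad\text{as } n\to\infty .$$

Thus Ghosal's statement, that $|S\cap[n]^2|\ge cn/\sqrt{\log n}$ for all sufficiently large $n$, holds for an explicit set and every $c<1/4$. The order of growth is the same as in [3].

The proof uses no probability, second moment, dyadic decomposition or deletion step, and it relies on no cited result. The idea is to add one rule to the obvious greedy algorithm: also reject a point if the lines joining it to the points already chosen are, in total, too rich in lattice points.

Two ingredients are classical. Bounding a greedy set from below by counting rejected candidates is the usual argument for the Mian–Chowla Sidon sequence [7]. Sorting lattice lines by primitive direction is standard in this subject [3, 5, 9]. A greedy construction for Erde's problem was studied numerically in [8], and our ordering by norm corresponds to the deletion order in [3].

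## 2. Proof of Theorem 1

### Lattice lines

The lattice points on the line through distinct $x,y\in\mathbb Z^2$ form a progression $x+\mathbb Zv$, where the integer vector $v$ is unique up to sign. Call $h(x,y)=\|v\|$ the *height* of this line.

Fix $x\in[n]^2$. Along a line of height $h$, one coordinate of the lattice points moves in steps of $h$. Therefore
$$\text{a line of height $h$ through $x$ contains at most $n/h$ other points of $[n]^2$.}\tag{1}$$
There are $8h$ integer vectors of norm $h$, so at most $4h$ lines of height $h$ pass through $x$. Together with (1), this gives
$$\sum_{z\in[n]^2\setminus\{x\}}\frac1{h(x,z)}\ \le\ \sum_{h=1}^{n}4h\cdot\frac nh\cdot\frac1h\ \le\ 4n(1+\log n).\tag{2}$$

### The construction

List the points of $\mathbb N^2$ in order of increasing norm, breaking ties lexicographically, and write $x\prec z$ if $x$ comes before $z$. Go through the list once, starting with $S$ empty. On reaching a point $z$, define its *load* to be
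$$\lambda(z)=\sum_{x\in S,\ x\prec z}\frac1{h(x,z)} .$$
Call $z$

- *blocked* if it lies on a line through two earlier points of $S$;
- *heavy* if $\lambda(z)>2\sqrt{\log\|z\|}$.

Put $z$ into $S$ if and only if it is neither blocked nor heavy.

No three points of $S$ are collinear, since the last of the three would have been blocked.

### The count

Fix $n\ge2$, and put $S_n=S\cap[n]^2$ and $s=|S_n|$. The box $[n]^2$ is an initial segment of the list, so only points of $S_n$ affect the decisions made in it.

*Blocked points.* Each blocked point of $[n]^2$ is a third point on the line through some pair $x\prec y$ in $S_n$. By (1), and since no point of $S$ is heavy, the number of such points is at most
$$\sum_{y\in S_n}\ \sum_{x\in S,\ x\prec y}\frac n{h(x,y)}\ =\ n\sum_{y\in S_n}\lambda(y)\ \le\ 2sn\sqrt{\log n}.$$

*Heavy points.* Summing (2) over $x\in S_n$ gives
$$\sum_{z\in[n]^2}\lambda(z)\ \le\ 4sn(1+\log n).$$
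Let $m>1$ be real. A heavy point of norm greater than $m$ has load greater than $2\sqrt{\log m}$, so $[n]^2$ contains at most $2sn(1+\log n)/\sqrt{\log m}$ such points. At most $m^2$ points have norm at most $m$.

Every point of $[n]^2$ is in $S_n$, blocked, or heavy. Hence
$$n^2\ \le\ s+2sn\sqrt{\log n}+\frac{2sn(1+\log n)}{\sqrt{\log m}}+m^2.\tag{3}$$
Take $m=n/\log n$, so that $m^2=o(n^2)$ and $\log m\sim\log n$. Then (3) becomes
$$(1-o(1))\,n^2\ \le\ (4+o(1))\,sn\sqrt{\log n},$$
which proves Theorem 1. $\blacksquare$

## 3. Two by-products

The same count also allows us to restrict the available points, or to prescribe finitely many points in advance. Neither statement is needed for Theorem 1.

**Proposition 2.** *Every set $A\subseteq\mathbb N^2$ has a subset $S$ with no three collinear points such that*
$$|S\cap[n]^2|\ \ge\ \frac{|A\cap[n]^2|}{11\,n\sqrt{\log n}}\qquad\text{for every } n\ge2 .$$
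*For $A=\mathbb N^2$ one may take the set of Theorem 1, which therefore has at least $n/(11\sqrt{\log n})$ points in $[n]^2$ for every $n\ge2$.*

*Proof.* Run the construction with only the points of $A$ in the list. The same count gives (3) with $|A\cap[n]^2|$ on the left. We may assume that $A\cap[n]^2$ is nonempty. Then $s\ge1$, because the first point of the list is accepted.

Take $m=\sqrt n$, so that $s+m^2\le\frac32sn$. With $L=\log n>2/3$ we obtain
$$|A\cap[n]^2|\ \le\ sn\sqrt L\,\left(\frac{3}{2\sqrt L}+2+2\sqrt2\,\Big(1+\frac1L\Big)\right).$$
The bracket is less than $1.84+2+7.08<11$. $\blacksquare$

**Proposition 3.** *Every finite set $F\subset\mathbb N^2$ with no three collinear points is contained in a set $S\subset\mathbb N^2$ satisfying the conclusions of Theorem 1.*

*Proof.* Move the points of $F$ to the front of the list, accept them unconditionally, and continue as before. The resulting set has no three collinear points. For all large $n$, the box $[n]^2$ is still an initial segment of the list, and $\lambda(y)\le2\sqrt{\log n}$ for each of the finitely many $y\in F$. The count leading to (3) is therefore unchanged. $\blacksquare$
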